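\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newtheorem{cl}{Claim}[section]
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dA}{\,\mathrm{d}A}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}\smallskip}

\begin{document}

\title[Exact $L^p$ norms of the Cauchy transform]{Exact $L^p$ norms and an isoperimetric inequality for the Cauchy transform}
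\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 47G10; Secondary 35P30, 49Q10}
\keywords{Cauchy transform, operator norm, $p$-Laplacian, rearrangement, Bessel function}

\begin{abstract}
Let $\Omega$ be a plane set of finite area, and let
$$\fC_\Omega[\varphi](z)=\int_\Omega\frac{\varphi(w)}{w-z}\dA(w)$$
be its Cauchy transform. By a rearrangement argument and a rigidity property of the Euler--Lagrange system, we prove that, for every $p>2$ and all sufficiently large $s$, disks are the only sets of given area which maximize $\|\fC_\Omega\|_{L^p\to L^s}$, and we find the maximum. For the unit disk $\ID$ this gives $\|\fC_\ID\|_{L^p\to L^p}=2\lambda_p^{-1/p}$ for all large $p$, where $\lambda_p$ is the first Dirichlet eigenvalue of the $p$-Laplacian. By an entropy inequality for Bessel functions, we prove the same formula for all $p>2$ close to $2$. By duality, the $L^p$ norm on the disk is thus determined on a neighbourhood of each of the exponents $1$, $2$ and $\infty$.
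\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

We write $z=re^{it}$, $B_R=\{|z|<R\}$ and $\ID=B_1$. All norms and areas refer to the measure $\mathrm{d}A=\pi^{-1}r\dd r\dd t$, so that $|B_R|=R^2$, and integrals with no measure displayed are taken against $\mathrm{d}A$. The exponents conjugate to $p$ and $s$ are $q$ and $s'$. Functions are complex-valued unless otherwise stated.

For a measurable set $\Omega\subset\IC$ with $0<|\Omega|<\infty$, the \emph{Cauchy transform}
$$\fC_\Omega[\varphi](z)=\int_\Omega\frac{\varphi(w)}{w-z}\dA(w),\qquad z\in\Omega,$$
solves the equation $\db u=-\varphi$. We put $\fC=\fC_\ID$ and abbreviate $\|\cdot\|_{L^p\to L^p}$ to $\|\cdot\|_p$.

Anderson and Hinkkanen \cite{AH} proved that $\|\fC\|_2=2/j_0$, where $j_0\approx2.405$ is the first positive zero of the Bessel function $J_0$. Also $\|\fC\|_1=\|\fC\|_\infty=2$, and Dostani\'c \cite{Do} obtained by interpolation
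$$\|\fC\|_p\le 2j_0^{-2/p^*},\qquad p^*=\max\{p,q\}.$$
Zhu and Kalaj \cite{ZK} computed $\|\fC\|_{L^p\to L^\infty}$ for $p>2$, and recorded that the $L^p$ norm was unknown. Kalaj, Melentijevi\'c and Zhu \cite{KMZ} found the $L^2$ norm and the $L^p\to L^\infty$ norm of the variant of $\fC$ whose values are purely imaginary on the unit circle. For $2<p<\infty$ their $L^p$ bound again comes from interpolation.

More recently, Kalaj \cite{Ka1,Ka2} studied the $L^2$ norm on other domains, and Seo \cite{Seo} treated the conformally invariant pair $L^{4/3}\to L^4$ in the whole plane. The $L^p$ norm of the Beurling transform, which is the $z$-derivative of the Cauchy transform, has now been shown to be $p^*-1$ \cite{Ag}. For $\fC$ itself, as far as we know, the following question has been answered only for $p=1,2,\infty$.

\begin{prob}\label{prob1}
Find $\|\fC\|_p$, and find the sets of given area for which $\|\fC_\Omega\|_p$ is largest.
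\end{prob}

For $2\le p<\infty$ and $1<s<\infty$, let
$$S(p,s)=\sup\left\{\frac{\|U\|_s}{\|\nabla U\|_p}:\ U\in W_0^{1,p}(\ID)\ \text{real},\ U\neq0\right\}.$$
By the P\'olya--Szeg\H{o} inequality it is enough to take radial $U$, so this constant is given by a one-dimensional problem. In particular $S(p,p)=\lambda_p^{-1/p}$, where $\lambda_p$ is the first Dirichlet eigenvalue of the $p$-Laplacian on $\ID$. The eigenfunction $\phi_p$ is positive and decreasing on $[0,1)$, and
\begin{equation}\label{ode}
r|\phi_p'(r)|^{p-1}=\lambda_p\int_0^r\phi_p(x)^{p-1}x\dd x,\qquad \phi_p(0)=1,\quad\phi_p(1)=0.
\end{equation}
Since $\lambda_2=j_0^2$, the next theorem extends the formula of Anderson and Hinkkanen.

\begin{thm}\label{thm-norm}
There are $\eps_0>0$ and $p_0<\infty$ such that
\begin{equation}\label{formula}
\|\fC\|_p=2\lambda_{p^*}^{-1/p^*}
\end{equation}
whenever $2\le p^*\le2+\eps_0$ or $p_0\le p^*<\infty$.
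\end{thm}

For large $p^*$ this is a special case of an isoperimetric theorem, which in that range answers both parts of Problem \ref{prob1}.

\begin{thm}\label{thm-iso}
For every $p_1>2$ there is $s_1<\infty$ with the following property. If $p_1\le p<\infty$, $s_1\le s<\infty$, and $\Omega$ is a measurable set with $0<|\Omega|<\infty$, then
\begin{equation}\label{iso}
\|\fC_\Omega\|_{L^p\to L^s}\le2S(p,s)\,|\Omega|^{\frac12+\frac1s-\frac1p}.
\end{equation}
Equality holds if and only if $\Omega$ is a disk, up to a null set.
\end{thm}

For an open set $\Omega$, testing on derivatives of functions in $W_0^{1,p}(\Omega)$ gives $\|\fC_\Omega\|_p\ge2\lambda_p(\Omega)^{-1/p}$. Thus (\ref{iso}) strengthens the Faber--Krahn inequality for the $p$-Laplacian. The two problems are different: for $p=2$ this lower bound is strict on every smooth simply connected domain other than a disk \cite{Ka2}.

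The difficulty is that the kernel is complex and that $u=\fC_\Omega[\varphi]$ need not vanish on $\partial\Omega$. To prove Theorem \ref{thm-iso}, we maximize over $\varphi$ and $\Omega$ together, and measure by a number $\eta$ how far a maximizer is from being rotationally symmetric away from its peak. We symmetrize along the level curves of $|u|$ near the peak, and along circles elsewhere. This loses $O(\eta^2)$ and gains a weighted Dirichlet energy of $\arg u$. Because $p\ne2$, the Euler--Lagrange system allows $\arg u$ to control the whole asymmetry. The gain then exceeds the loss unless $\eta=0$.

Near $p=2$ there is another obstacle. The $L^2$ extremals form a two-dimensional complex space, and one has to decide which of them persist.

\begin{thm}\label{thm-two}
There is $\eps_0>0$ such that $\|\fC\|_p=2\lambda_p^{-1/p}$ for $2<p\le2+\eps_0$. For these $p$, the extremal functions are exactly the nonzero multiples of $\phi_p'(r)e^{it}$.
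\end{thm}

Letting $p\to\infty$ in Theorem \ref{thm-iso} gives a norm in closed form.

\begin{cor}\label{cor-inf}
For all sufficiently large $s<\infty$,
$$\|\fC\|_{L^\infty\to L^s}=2\left(\frac{2}{(s+1)(s+2)}\right)^{1/s}.$$
\end{cor}

We expect (\ref{formula}) to hold for all $1<p<\infty$, but we have not proved this. For $2+\eps_0<p^*<p_0$ we have only the lower bound. The numbers $\eps_0$, $p_0$ and $s_1$ come from compactness arguments and are not computed.

The rearrangement step is a complex version of the level set method of Talenti \cite{Ta}, combined with the classical cancellation of the Jacobian. The plan of first showing that maximizers are nearly round and then working to second order is familiar from quantitative isoperimetry, see \cite{CL}.

Section \ref{sec-2} contains five lemmas. Theorem \ref{thm-iso} is proved in Section \ref{sec-3}, and the remaining results in Section \ref{sec-4}.

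\section{Preliminaries}\label{sec-2}

It is convenient to work with
$$Tf(z)=\frac12\int_\IC\frac{f(w)}{z-w}\dA(w).$$
Then $\fC_\Omega=-2T$ on $\Omega$, $2\db Tf=f$, and $\int g\,Tf=-\int f\,Tg$. The last identity gives $\|\fC_\Omega\|_p=\|\fC_\Omega\|_q$.

We use the following standard facts (see \cite[Chapter 4]{AIM}). If $f\in L^1\cap L^a$ with $2<a<\infty$, then $Tf\in W^{1,a}_{loc}$, $Tf(\infty)=0$, and the H\"older norm of $Tf$ is bounded in terms of $\|f\|_1+\|f\|_a$. The operator $T:L^{3/2}(\ID)\to L^4(\ID)$ is compact. The operator $\db$ satisfies interior estimates, with a gain of one derivative, in $L^a$ for $1<a<\infty$ and in H\"older spaces.

\subsection{Radial functions}

If $U\in W_0^{1,p}(\ID)$ is real and is extended by zero, then $U=T(2\db U)$ and $|2\db U|=|\nabla U|$. Hence
\begin{equation}\label{lower}
\|\fC\|_{L^p\to L^s}\ge2S(p,s).
\end{equation}
To a radial function $G\ge0$ we associate
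\begin{equation}\label{defV}
V(r)=\frac1{2r}\int_{B_r}G.
\end{equation}

\begin{lem}\label{lem-rad}
We have $\|V\|_{L^q(B_R)}\le R^{1+\frac2s-\frac2p}S(p,s)\|G\|_{L^{s'}(B_R)}$.
\end{lem}

\begin{proof}
For radial $F\ge0$ put $U(r)=\int_r^RF(x)\dd x$. By Fubini's theorem and scaling,
$$\int_{B_R}VF=\int_{B_R}GU\le R^{1+\frac2s-\frac2p}S(p,s)\|G\|_{L^{s'}(B_R)}\|F\|_{L^p(B_R)}.$$
Take the supremum over $F$.
\end{proof}

\subsection{A rearrangement inequality for $\db$}

Let $u\in W^{1,2}_{loc}(\IC)$ be continuous, with $u(\infty)=0$. Where $u\ne0$, write locally $u=\rho e^{i\vartheta}$ with $\rho=|u|$. Let $m>0$, and suppose that $\Lambda=\{\rho>m\}$ has area $R^2>0$. By Ryff's theorem \cite{Ry} there is a measurable $\varsigma:\Lambda\to(0,R)$ such that $|\{\varsigma<r\}|=r^2$ and $\rho$ is a.e.\ a nonincreasing function of $\varsigma$.

Given a bounded function $g$, let $G(r)$ be the conditional expectation of $|g|$ given $\varsigma=r$. Thus
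\begin{equation}\label{defG}
\int_{B_r}G=\int_{\{\varsigma<r\}}|g|,\qquad0<r\le R.
\end{equation}
Define $V$ by (\ref{defV}), and put $\omega=V\circ\varsigma$.

\begin{lem}\label{lem-rearr}
For $1<q<2$,
$$\int_\Lambda|g|(\rho-m)\le\frac12\int_\Lambda\left(\omega^q+\omega^{2-q}|2\db u|^2-\omega^{2-q}\rho^2|\nabla\vartheta|^2\right).$$
\end{lem}

\begin{proof}
Put $r(y)=|\{\rho>y\}|^{1/2}$. On each level set of $\rho$ of positive area, $\nabla\rho=0$ and $\det Du=0$ a.e. Off these sets, $\omega=V(r(\rho))$ a.e.

The set $\{\rho>y\}$ has perimeter at least $2\pi r(y)$. The coarea formula therefore gives
$$\int_\Lambda|g|(\rho-m)=\int_m^\infty2r(y)V(r(y))\dd y\le\int_\Lambda\omega|\nabla\rho|\le\frac12\int_\Lambda\left(\omega^q+\omega^{2-q}|\nabla\rho|^2\right).$$
Since
$$|\nabla\rho|^2+\rho^2|\nabla\vartheta|^2=|2\db u|^2+2\det Du,$$
it remains to check that $\int\Phi(\rho)\det Du=0$ for every bounded Borel function $\Phi$ which vanishes near $0$. For smooth $\Phi$, put $\Psi(y)=y^{-2}\int_0^y\Phi(x)x\dd x$. The form $\Psi(\rho)\im(\bar u\dd u)$ has compact support, and its differential is $\Phi(\rho)\det Du$ times the Euclidean area form. So the integral vanishes. The general case follows by the monotone class theorem.
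\end{proof}

\subsection{An inequality of Korn type}

We need the following theorem of Ne\v{c}as.

\begin{thmA}[\cite{Ne}, see also \cite{AG}]
On a bounded Lipschitz domain, for every integer $k$ and all $h\in W^{k,2}$,
$$\|h\|_{W^{k,2}}\le C\left(\|h\|_{W^{k-1,2}}+\|\nabla h\|_{W^{k-1,2}}\right).$$
\end{thmA}

\begin{lem}\label{lem-korn}
Let $\IA'\subset\IA$ be open annuli. For all $\zeta\in L^2(\IA)$,
$$\|\zeta\|_{L^2(\IA)}\le C\left(\|\db\zeta\|_{W^{-1,2}(\IA)}+\|\im\partial\zeta\|_{W^{-1,2}(\IA)}+\|\zeta\|_{L^2(\IA')}\right).$$
\end{lem}

\begin{proof}
We have $\partial^2\zeta=\overline{\partial\db\zeta}+2i\,\partial\im\partial\zeta$. Hence the first two terms on the right control all second derivatives of $\zeta$ in $W^{-2,2}$. Theorem A with $k=0$ and $k=-1$ gives
$$\|\zeta\|_2\le C\left(\|D^2\zeta\|_{W^{-2,2}}+\|\zeta\|_{W^{-1,2}}\right).$$
Suppose that $\|\zeta_n\|_2=1$ while the right-hand side in the lemma tends to $0$. Every weak limit of $\zeta_n$ is affine and vanishes on $\IA'$, so it is zero. By compactness $\zeta_n\to0$ in $W^{-1,2}$, which contradicts the last inequality.
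\end{proof}

\subsection{Optimal densities}

Let $2<p<\infty$ and $1<s<\infty$, and put $\gamma=2-q\in(0,1)$. Let $Q$ be either $\IC$ or a disk of radius at least $4$. A \emph{density} on $Q$ is a measurable $\theta:\IC\to[0,1]$ which vanishes off $Q$ and has $\int\theta\le1$. We write $\|\cdot\|_{p,\theta}$ for the norm of $L^p(\theta\dA)$ and define
$$M=M(Q)=\sup_{\theta,\varphi,\psi}\frac{\left|\int\theta\psi\,T(\theta\varphi)\right|}{\|\varphi\|_{p,\theta}\|\psi\|_{s',\theta}}.$$
Since $\int_\ID|w|^{-q}=2/\gamma$, every density satisfies, for all $a\in\IC$,
\begin{equation}\label{bath}
\frac2\gamma-\int\frac{\theta(w)}{|w-a|^q}\dA(w)\ge\int|\theta-1_{a+\ID}|\,\big||w-a|^{-q}-1\big|\dA(w).
\end{equation}
By H\"older's inequality and (\ref{lower}),
\begin{equation}\label{sup}
|T(\theta\varphi)|\le k_q\|\varphi\|_{p,\theta},\qquad S(p,s)\le M\le k_q,\qquad k_q=\frac12\left(\frac2\gamma\right)^{1/q}.
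\end{equation}
In the same way, if $|\Omega|<\infty$ and $f_n\to f$ weakly in $L^p(\Omega)$, then $Tf_n\to Tf$ pointwise and boundedly. Thus $T:L^p(\Omega)\to L^s(\Omega)$ is compact.

\begin{lem}\label{lem-EL}
If $Q$ is a disk, then $M(Q)$ is attained. For any $Q$, let $(\theta,\varphi,\psi)$ attain $M(Q)$, and put
$$f=\theta\varphi,\quad g=\theta\psi,\quad u=Tf,\quad v=-Tg,\quad E=\int gu,\quad N=\|u\|_{s,\theta}.$$
After multiplying $\varphi$ by a constant, we have
\begin{equation}\label{EL}
2\db u=f=\theta|v|^{q-2}\bar v,\qquad-2\db v=g=\theta EN^{-s}|u|^{s-2}\bar u,
\end{equation}
\begin{equation}\label{EN}
E=\int\theta|v|^q=\left(M\|\psi\|_{s',\theta}\right)^q=N\|\psi\|_{s',\theta}.
\end{equation}
Moreover, let $H=\frac Es|u/N|^s+\frac1q|v|^q$. There is $\kappa\ge0$ such that, a.e.\ in $Q$,
\begin{equation}\label{free}
H\ge\kappa\ \text{ where }\theta>0,\qquad H\le\kappa\ \text{ where }\theta<1,
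\end{equation}
and $\int\theta=1$ if $\kappa>0$.
\end{lem}

\begin{proof}
Take a maximizing sequence with unit norms. Along a subsequence $\theta_n\to\theta$ weakly-$*$, $\theta_n\varphi_n\to f$ weakly in $L^p(Q)$, and $\theta_n\psi_n\to g$ weakly in $L^{s'}(Q)$. For bounded $h$ we get $|\int fh|\le\|h\|_{q,\theta}$. Hence $f=\theta\varphi$ with $\|\varphi\|_{p,\theta}\le1$, and similarly for $g$. By compactness of $T$, the limit is a maximizer.

For a maximizer, H\"older's inequality is an equality for both sides of $\int gu=\int fv$. This gives (\ref{EL}) and (\ref{EN}).

The functions $u$ and $v$ are bounded and continuous. Extend $\varphi$ and $\psi$ to $\IC$ by the formulas in (\ref{EL}), and replace $\theta$ by $\theta+\eps(\tilde\theta-\theta)$, where $\tilde\theta$ is another density. The logarithmic derivative of the quotient at $\eps=0$ is $E^{-1}\int(\tilde\theta-\theta)H$. So $\theta$ maximizes $\int\theta H$ among densities. The last assertions follow, with $\kappa$ the essential supremum of $H$ on $Q\cap\{\theta<1\}$.
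\end{proof}

\subsection{The entropy of the $L^2$ extremals}

On $\ID$ put $\cT F=T(e^{it}F)$, so that $u=\cT F$ satisfies $u_r+ir^{-1}u_t=F$. Let $\mathcal F_k\subset L^2(\ID)$ be the space of functions $h(r)e^{ikt}$, and let $j_k$ be the first positive zero of $J_k$.

\begin{thmB}[\cite{AH}, see also {\cite[Section 2]{KMZ}}]
The operator $\cT$ maps each $\mathcal F_k$ into itself. Its norm there is $1/j_k$ for $k\ge0$ and $1/j_{-k-1}$ for $k<0$, and it is attained on a one-dimensional subspace.
\end{thmB}

Write $j=j_0$, $e_0=J_0(jr)$ and $e_1=J_1(jr)e^{-it}$. The pairs $u=\cT F$ with $\|u\|_2=\|F\|_2/j$ are therefore
\begin{equation}\label{L2ext}
u=ae_0+be_1,\qquad F=j\left(-aJ_1(jr)+bJ_0(jr)e^{-it}\right),\qquad a,b\in\IC.
\end{equation}
We shall use $J_0'=-J_1$, $(xJ_1)'=xJ_0$ and
\begin{equation}\label{bessel}
(xJ_0J_1)'=x(J_0^2-J_1^2),\qquad I:=\int_0^jJ_0^2\,x\dd x=\int_0^jJ_1^2\,x\dd x.
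\end{equation}
For nonzero $h\in L^2(\ID)$ let $\Ent h=\int_\ID\hat h\log\hat h$, where $\hat h=|h|^2/\|h\|_2^2$.

\begin{lem}\label{lem-ent}
The function $K(\sigma)=\Ent\left(\sqrt{1-\sigma}\,e_0+\sqrt\sigma\,e_1\right)$ is strictly decreasing on $[0,1]$. Moreover, $I<1$.
\end{lem}

\begin{proof}
Put $X=(1-\sigma)J_0(x)^2$ and $Y=\sigma J_1(x)^2$. By the Fourier series of the logarithm, if $h=\sqrt X+\sqrt Ye^{-it}$, then the mean in $t$ of $|h|^2\log|h|^2$ is
$$\Psi=(X+Y)\log\max\{X,Y\}+2\min\{X,Y\}.$$
So $IK(\sigma)=\int_0^j\Psi\,x\dd x+\text{const}$.

Let $P=J_0^2+J_1^2$. Since $x(xP-J_0J_1)=\int_0^xP(x')x'\dd x'>0$, we have
$$\left(\frac{J_0^2}P\right)'=-\frac{2J_0J_1}{xP^2}(xP-J_0J_1)<0\quad\text{on }(0,j).$$
For $0<\sigma<1$ there is thus a unique $y\in(0,j)$ with $\sigma=J_0(y)^2/P(y)$. It decreases as $\sigma$ increases, and $X>Y$ exactly for $x<y$.

Put $\Delta=J_1^2-J_0^2$, and let $L=\Delta\log X+2J_1^2$ for $x<y$ and $L=\Delta\log Y-2J_0^2$ for $x>y$. Then
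$$\partial_\sigma\Psi=L-\frac{X+Y}{1-\sigma}\quad(x<y),\qquad\partial_\sigma\Psi=L+\frac{X+Y}\sigma\quad(x>y).$$
These expressions agree at $x=y$, and they are bounded by $C(1+|\log J_0J_1|)$. Hence $K'$ is bounded, and $D(\sigma)=I\sigma(1-\sigma)K'(\sigma)$ tends to $0$ at both ends of $(0,1)$. Differentiating once more,
$$D'(\sigma)=(1-2\sigma)\int_0^jL\,x\dd x-2\sigma\int_0^y\Delta\,x\dd x+2(1-\sigma)\int_y^j\Delta\,x\dd x-I.$$
By (\ref{bessel}) and an integration by parts, $\int_0^jL\,x\dd x=-2\int_y^jJ_0J_1\dd x=-J_0(y)^2$. With all Bessel functions evaluated at $y$, we get
$$D'(\sigma)=(2\sigma-1)J_0^2+2yJ_0J_1-I.$$
Substitute $\sigma=J_0^2/P$ and use $2J_1=y(J_0+J_2)$. The derivative of the right-hand side with respect to $y$ is
$$\frac{2(yP-J_0J_1)}{yP^2}\left(y(J_0^4-J_1^4)-2J_0^3J_1\right)=-\frac{2(yP-J_0J_1)}{P^2}\left(J_0^3J_2+J_1^4\right)<0.$$
Thus $D$ is strictly convex. Consequently $D<0$ on $(0,1)$, and $1-I=D'(1^-)>0$.
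\end{proof}

\section{Proof of Theorem \ref{thm-iso}}\label{sec-3}

The theorem follows from a statement about densities.

\begin{cl}\label{claim}
There is $s_1=s_1(p_1)$ such that, for $p\ge p_1$ and $s\ge s_1$, if $(\theta,\varphi,\psi)$ attains $M(Q)$, then $M(Q)=S(p,s)$ and $\theta$ is the characteristic function of a disk.
\end{cl}

Indeed, the claim and Lemma \ref{lem-EL} give $M(Q)=S(p,s)$ for all disks $Q$. Truncating $\theta$ gives $M(\IC)=S(p,s)$. Now (\ref{iso}) follows by scaling, and disks give equality by (\ref{lower}). Conversely, suppose that $|\Omega|=1$ and equality holds. The compact operator $\fC_\Omega$ attains its norm, so the claim applies with $Q=\IC$ and $\theta=1_\Omega$.

To prove the claim, take any sequence of maximizers with $s=s_n\to\infty$, $p=p_n\ge p_1$ and $Q=Q_n$. It suffices to show that the conclusion holds for infinitely many $n$. We may assume that $q_n$ converges, and its limit lies in $[1,2)$. We use the notation of Lemma \ref{lem-EL} and omit the index $n$. All statements are for large $n$, and $C,c>0$ do not depend on $n$. There are five steps.

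\step{1}{The limit of the maximizers.}

The function $1-r^\gamma$ has gradient of $L^p$ norm $1/k_q$, and it is at least $1-1/s$ on a disk of area $s^{-2/\gamma}$. Hence
$$M\ge S(p,s)\ge k_q(1-C\ell),\qquad\ell=\frac{\log s}s.$$
The set $Z=\{|u/N|^s\ge1/s\}$ is nonempty. For $a\in Z$ we have $|u(a)|\ge(1-C\ell)k_q\|\varphi\|_{p,\theta}$. Choose $h_a(w)=c_a/(w-a)$ with $|c_a|=1$ and $\int fh_a=2|u(a)|$. H\"older's inequality gives
\begin{equation}\label{twopoint}
\int\theta\left|\frac{h_a+h_b}2\right|^q\ge\frac2\gamma-C\ell,\qquad a,b\in Z.
\end{equation}
Taking $a=b$, we see that the right-hand side of (\ref{bath}) is at most $C\ell$. Thus $\|\theta-1_{a+\ID}\|_1\to0$ uniformly in $a\in Z$, and $\operatorname{diam}Z\to0$.

We need a rate. Let $a,b\in Z$, $\delta=|a-b|>0$, and
$$\Xi=\tfrac12|h_a|^q+\tfrac12|h_b|^q-\left|\tfrac12(h_a+h_b)\right|^q\ge0.$$
By (\ref{bath}) and (\ref{twopoint}), $\int\theta\,\Xi\le C\ell$ and $\delta^{-q}\int_{a+B_\delta}(1-\theta)\le C\ell$. Therefore
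$$C\ell\ge\int_{a+B_\delta}\min\{\Xi,\delta^{-q}\}\ge c\,\delta^\gamma.$$
For the last inequality, scale to $a=0$, $b=1$. The integral is then a continuous function of $q\in[1,2]$ and of the unimodular number $c_a/c_b$. It is positive, because $\Xi$ can vanish only where $h_a/h_b>0$. Since $\gamma\le1$, we conclude that
\begin{equation}\label{Zsmall}
|Z|\le C\ell^2.
\end{equation}

Translate so that $0\in Z$. Then $\theta\to1_\ID$ in $L^1$. We have $|u|\le(1+o(1))N$, and by (\ref{bath}) any points at which $|u|/N\to1$ must tend to $0$. So for each $\delta>0$ there is $c_\delta<1$ such that
\begin{equation}\label{tail}
|u|\le c_\delta N\quad\text{for }r\ge\delta.
\end{equation}
Normalize first by $\|\psi\|_{s',\theta}=2$, so that $E=2N=2/\gamma+o(1)$ and $\int|g|\le2$. By (\ref{EL}) and (\ref{tail}), $|g|\le o(1)\theta$ for $r\ge\delta$. The functions $u$ are equicontinuous, since $f$ is bounded in $L^1\cap L^{p_1}$. Hence $E=u(0)\int g+o(1)$, and $|\int g|\to2$.

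Multiplying $\psi$ and $\varphi$ by constants whose moduli tend to $1$, we arrange that $\int g=2$ while keeping (\ref{EL}). Then $\int|g|\to2$, and uniformly for $r\ge\delta$,
$$v+1/z\to0,\qquad H-r^{-q}/q\to0.$$

For every $\delta>0$, we have $\theta>0$ on part of $\{1-\delta<r<1\}$. The set $Q$ is convex and contains $B_{1/2}$ and a point of modulus $3$, so $Q\cap\{1<r<1+\delta\}$ has area bounded below. Hence $\theta<1$ on part of this set. Now (\ref{free}) gives $\kappa-1/q\to0$. It follows that $\int\theta=1$ and that $\theta=0$ for $r>1+o(1)$.

We may therefore replace $Q$ by its translate centred at $0$, and the triple remains a maximizer. After one more translation by $o(1)$, we have $Q\supset B_3$ and
\begin{equation}\label{norm}
\int g=2,\qquad\int wg(w)\dA(w)=0,\qquad\text{so that}\quad v=-\frac1z+O(z^{-3})\ \text{ at }\infty.
\end{equation}
By (\ref{free}) for the new $Q$, $\theta=1$ on $\{\delta\le r\le1-\delta\}$ for each fixed $\delta>0$. Thus $f+r^{1-q}e^{it}1_\ID\to0$ in measure, and
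\begin{equation}\label{ulimit}
u-\gamma^{-1}(1-r^\gamma)_+\to0\quad\text{uniformly on }\IC.
\end{equation}
Applying the interior estimates alternately to the two equations in (\ref{EL}), we find that $u$ and $v$ converge in $C^2$ on compact subsets of $\ID\setminus\{0\}$.

\step{2}{The asymmetry.}

For $\tau\in\mathbb R$ put
\begin{align*}
u^\tau(z)&=u(e^{i\tau}z),&g^\tau(z)&=g(e^{i\tau}z),\\
v^\tau(z)&=e^{i\tau}v(e^{i\tau}z),&f^\tau(z)&=e^{-i\tau}f(e^{i\tau}z).
\end{align*}
These functions satisfy (\ref{EL}) with the rotated density, and also (\ref{norm}). Write $D_\tau u=u^\tau-u$, and likewise for the others.

Let $r_-$ be the largest number such that $\theta=1$ a.e.\ on $\{1/8<r<r_-\}$. Let $r_+$ be the smallest number such that $\theta=0$ a.e.\ on $\{r>r_+\}$. Put
$$\Sigma=\{r_-\le r\le r_+\},\qquad\Gamma=\{1/4\le r\le2\},$$
$$\eta=r_+-r_-+\sup_\tau\|D_\tau u\|_{L^4(\Gamma)}+\sup_\tau\|D_\tau v\|_{L^\infty(\Gamma)}.$$
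By Step 1, $r_\pm\to1$ and $\eta\to0$.

Let $U(r)$ be the circular mean of $u$. Then $U'(r)$ is the circular mean of $e^{-it}f$, we have $U=0$ for $r\ge r_+$, and $\|u-U\|_{L^4(\Gamma)}\le\eta$. Since $f$ is bounded for $r\ge1/8$, the function $u-U$ is bounded in $C^{1/2}(\Gamma)$. Together with the $L^4$ bound, this gives $|u-U|\le C\eta^{1/2}$ on $\Gamma$. Also $|U|\le C\eta$ on $\Sigma$. As $s\to\infty$, it follows that
\begin{equation}\label{layer}
|g|+\frac Es|u/N|^s\le\eta^2\quad\text{on }\Sigma.
\end{equation}
By (\ref{EL}) and (\ref{tail}), for fixed $\delta>0$ and $r\ge\delta$,
\begin{equation}\label{diff}
|D_\tau f|\le C_\delta|D_\tau v|+C1_\Sigma,\qquad|D_\tau g|\le o(1)|D_\tau u|+2\eta^21_\Sigma.
\end{equation}
Near the circle $r=1/2$, the interior estimates show in turn that $D_\tau v$ is $O(\eta)$ in $W^{1,4}\subset C^{1/2}$, that $D_\tau f$ is $O(\eta)$ in $C^{1/2}$, and that $D_\tau u$ is $O(\eta)$ in $C^1$. Let $\rho=|u|$, and let $\rho_0(r)$ be its circular mean. Averaging in $\tau$, we get on $\{0.4\le r\le0.6\}$
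\begin{equation}\label{C1}
\|u-U\|_{C^1}+\|\rho-\rho_0\|_{C^1}\le C\eta,\qquad\rho_0\le|U|+C\eta^2.
\end{equation}
The second bound holds because $\rho_0^2\le|U|^2+C\eta^2$ and $|U|\ge c$.

Put $B=B_{1/2}$. By Step 1, we can choose $m\ge c$ so that $\Lambda=\{\rho>m\}$ has the same area as $B$. Moreover $\Lambda=\{r<R(t)\}$ with $R\to1/2$, and $\partial_r\rho\le-c$ near $r=1/2$. Since $R$ takes the value $1/2$, (\ref{C1}) gives $R-1/2=O(\eta)$. The equality of areas then shows that the mean of $R-1/2$ is $O(\eta^2)$. Averaging the expansion
$$m=\rho(\tfrac12e^{it})+\rho_0'(\tfrac12)\left(R(t)-\tfrac12\right)+O(\eta^2)$$
over $t$, we obtain
\begin{equation}\label{mU}
m\le|U(1/2)|+C\eta^2.
\end{equation}
The sets $\Lambda\setminus B$ and $B\setminus\Lambda$ have equal areas and lie in an annulus of width $O(\eta)$. On this annulus each of the functions below has oscillation $O(\eta)$. Hence
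\begin{equation}\label{swap}
\int_\Lambda h=\int_Bh+O(\eta^2)\qquad\text{for }h=\theta|v|^q,\ |g|,\ |g|\rho,\ |g|^{s'}.
\end{equation}

\step{3}{Comparison with a radial function.}

Define $G$ on $B$ by (\ref{defG}), and for $r>1/2$ let $G$ be the circular mean of $|g|$. Define $V$ by (\ref{defV}), and let $\omega=V\circ\varsigma$ on $\Lambda$. Jensen's inequality and (\ref{swap}) give
\begin{equation}\label{Gnorm}
\|G\|_{s'}\le\|\psi\|_{s',\theta}+C\eta^2,\qquad2rV(r)=\int_{B_r}|g|+O(\eta^2)\quad(r\ge1/2).
\end{equation}
On $[1/2,2]$ we have $V'=G-V/r<0$.

Put $\mathcal D=\int_\Lambda\omega^\gamma\rho^2|\nabla\vartheta|^2$. By (\ref{EL}) and Young's inequality,
$$\omega^\gamma|f|^2\le\theta\left(\tfrac2p|v|^q+\left(1-\tfrac2p\right)\omega^q\right).$$
So Lemma \ref{lem-rearr} yields
\begin{equation}\label{inner}
\int_\Lambda|g|(\rho-m)\le\frac1p\int_\Lambda\theta|v|^q+\frac1q\int_BV^q-\left(\frac12-\frac1p\right)\int_\Lambda(1-\theta)\omega^q-\frac{\mathcal D}2.
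\end{equation}

We now estimate the rest of $E=\int|g|\rho$. On $\Gamma$, both $g$ and $u$ differ from their circular means by $O(\eta)$ in $L^2$. Therefore
$$\int_{\IC\setminus B}|g|\rho=\int_{\IC\setminus B}gu\le\int_{\IC\setminus B}|g||U|+C\eta^2.$$
Using (\ref{mU})--(\ref{Gnorm}) and $|U(r)|\le\int_r^{r_+}|U'(x)|\dd x$, we find
\begin{align}
m\int_\Lambda|g|+\int_{\IC\setminus\Lambda}|g|\rho&\le|U(1/2)|\int_B|g|+\int_{\IC\setminus B}|g||U|+C\eta^2\nonumber\\
&\le\int_{1/2}^{r_+}2rV|U'|\dd r+C\eta^2\le\int_{\IC\setminus B}V|f|+C\eta^2\nonumber\\
&\le\frac1p\int_{\IC\setminus B}\theta|v|^q+\frac1q\int_{\IC\setminus B}\theta V^q+C\eta^2.\label{outer}
\end{align}
Let $\mu=\int_B(1-\theta)=\int_\Lambda(1-\theta)$, so that $\mu\to0$, and let $R_\mu=\sqrt{1+\mu}$. Since $V$ decreases on $[1/2,2]$ and $\int_{\IC\setminus B}\theta=|B_{R_\mu}\setminus B|$, we have
$$\int_BV^q+\int_{\IC\setminus B}\theta V^q\le\int_{B_{R_\mu}}V^q\le\left(\frac{S(p,s)}M\right)^qE+C\mu+C\eta^2.$$
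Here we used Lemma \ref{lem-rad}, (\ref{Gnorm}) and (\ref{EN}). Adding (\ref{inner}) and (\ref{outer}), and using (\ref{swap}) again, we arrive at
\begin{equation}\label{main1}
\frac Eq\left(1-\frac{S(p,s)^q}{M^q}\right)+c\int_\Lambda(1-\theta)\omega^q+\frac{\mathcal D}2\le C\mu+C\eta^2.
\end{equation}

It remains to absorb $C\mu$. By (\ref{free}) there is $C_1\ge1$ such that almost every point of $\Lambda$ with $\theta<1$ lies in $Y=\{|u/N|^s\le C_1s\}$. We have $|g|\le Cs$ on $Y$, and $|g|\le C\theta s^{-1/2}$ off $Z$. By (\ref{Zsmall}),
$$\int_Y|g|\le Cs\ell^2+Cs^{-1/2}\to0.$$
Thus $\int_{\IC\setminus Y}|g|\ge1$, and (\ref{defG}) gives
$$\omega\ge\frac1{2\varsigma}\ge1\quad\text{a.e.\ on }\Lambda\cap Y.$$
By (\ref{ulimit}), $\varsigma-r\to0$ in $L^\infty(\Lambda)$. The set $\Lambda\cap\{\theta<1\}$ shrinks to the origin, so $\omega\to\infty$ uniformly on it. The term $C\mu$ is therefore absorbed by the left-hand side of (\ref{main1}), and we obtain
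\begin{equation}\label{main2}
\left(1-\frac{S(p,s)}M\right)+\mu+\mathcal D\le C\eta^2.
\end{equation}

If $\eta=0$, then $M=S(p,s)$, $\mu=0$ and $r_-=r_+$, which is the conclusion of Claim \ref{claim}. From now on we suppose that $\eta>0$ for all large $n$, and derive a contradiction.

\step{4}{The argument of $u$ controls the asymmetry.}

Fix $0<\delta<1/8$, and put $\IA=\{\delta<r<3/8\}$ and $\IA'=\{1/4<r<3/8\}$. On $\IA$ the function $\vartheta=\arg u$ is single-valued and tends to $0$. Since $\IA\subset\Lambda\cap Y$ by (\ref{tail}), inequality (\ref{main2}) gives
\begin{equation}\label{phase}
\int_\IA|\nabla\vartheta|^2\le C_2\eta^2\qquad\text{for }n\ge n(\delta),
\end{equation}
where $C_2$ \emph{does not depend on $\delta$}. Let $\vartheta_0$ be the mean of $\vartheta$ over $\IA'$, and put $\beta=\im(e^{-i\vartheta_0}u)$. By Poincar\'e's inequality, $\|\beta\|_{W^{1,2}(\IA)}\le C_\delta\eta$.

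On $\IA$ we have $f=|v|^q/v$, and so
$$\Delta u=2\partial f=\gamma|v|^q\,\partial(1/v)-\tfrac q2|v|^{q-2}\bar g.$$
By (\ref{EL}), the last term equals $-bu$, where $b$ is a real function which tends to $0$ uniformly. Hence
\begin{equation}\label{key}
\gamma\im\left(e^{-i\vartheta_0}\partial(1/v)\right)=|v|^{-q}(\Delta\beta+b\beta).
\end{equation}
Put $\zeta=e^{-i\vartheta_0}(1/v^\tau-1/v)$. Its modulus is comparable with $|D_\tau v|$ on $\IA$. Since $\partial(1/v^\tau)(z)=\partial(1/v)(e^{i\tau}z)$ and $\gamma\ge c$, identity (\ref{key}) gives
$$\|\im\partial\zeta\|_{W^{-1,2}(\IA)}\le C_\delta\eta.$$
From $\db(1/v)=g/(2v^2)$ and (\ref{diff}) we get $|\db\zeta|\le o(1)(|D_\tau u|+|\zeta|)$. Also $|\zeta|\le C\eta$ on $\IA'$. By Lemma \ref{lem-korn},
$$\|D_\tau v\|_{L^2(\IA)}\le C_\delta\eta+o(1)\|D_\tau u\|_{L^2(\IA)}.$$

Every function $h$ satisfies $|\nabla h|\le|2\db h|+2|\nabla\im h|$. Apply this to $h=e^{-i\vartheta_0}D_\tau u$, which has mean zero. By (\ref{diff}) and Poincar\'e's inequality,
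$$\|D_\tau u\|_{W^{1,2}(\IA)}\le C_\delta\left(\|D_\tau v\|_{L^2(\IA)}+\eta\right).$$
The last two inequalities imply, uniformly in $\tau$,
\begin{equation}\label{coer}
\|D_\tau u\|_{W^{1,2}(\IA)}+\|D_\tau v\|_{L^2(\IA)}\le C_\delta\eta.
\end{equation}

\step{5}{The asymmetry vanishes.}

Let $\tau=\tau_n$ be any sequence, and put $\dot u_n=D_\tau u/\eta$ and $\dot v_n=D_\tau v/\eta$. These functions are holomorphic for $r>3/2$ and vanish at infinity. By (\ref{coer}) and the definition of $\eta$, they are bounded in $L^4_{loc}(\IC\setminus\{0\})$ and $L^2_{loc}(\IC\setminus\{0\})$, respectively.

By (\ref{diff}), $\db\dot v_n\to0$ in $L^4_{loc}(\IC\setminus\{0\})$. So a subsequence of $\dot v_n$ converges locally uniformly to a function $\dot v$ holomorphic in $\IC\setminus\{0\}$. By (\ref{norm}), $\dot v=O(z^{-3})$ at infinity. By (\ref{diff}) again, we may assume that $\dot u_n\to\dot u$ locally uniformly in $\ID\setminus\{0\}$. In the rest of this step, $q$ and $\gamma$ denote their limits when they appear in a limiting formula.

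We have $D_\tau\vartheta/\eta\to\gamma(1-r^\gamma)^{-1}\im\dot u$. This limit has zero circular means. Its gradient is square integrable on $\{0<r<3/8\}$, because $C_2$ in (\ref{phase}) is independent of $\delta$. Wirtinger's inequality on circles gives
\begin{equation}\label{hardy}
\int_{B_{3/8}}r^{-2}|\im\dot u|^2<\infty.
\end{equation}
Subtract (\ref{key}) from its rotated version and divide by $\eta$. On each $\IA$, the functions $\beta/\eta$ are bounded in $W^{1,2}$, $|v|^{-q}\to r^q$ in $C^1$, and $\zeta/\eta\to-z^2\dot v$. Hence
$$\Delta\im\dot u=-\gamma r^{-q}\im(z^2\dot v)'\quad\text{for }0<r<3/8.$$
Write $(z^2\dot v)'=\sum_{k\ge2}a_kz^{-k}$. Test the equation against $h(r/\eps)e^{ikt}$, where $h\ge0$ is a nonzero function in $C_c^\infty(1,2)$, and let $\eps\to0$. The left-hand side tends to $0$ by (\ref{hardy}). The right-hand side has modulus $c_k|a_k|\eps^{2-q-k}$ with $c_k>0$. Thus all $a_k$ vanish, and $\dot v=0$. Since the sequence $\tau_n$ and the subsequence were arbitrary,
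$$\nu:=\sup_\tau\|D_\tau v\|_{L^\infty(\Gamma)}=o(\eta).$$

Next, by (\ref{free}) and the continuity of $H$, there are points $z_\pm$ with $|z_\pm|=r_\pm$ and $H(z_-)\le\kappa\le H(z_+)$. By (\ref{layer}), $|v(z_-)|\le|v(z_+)|+C\eta^2$. The mean of $v^\tau(z)$ over $\tau$ is $-(2z)^{-1}\int_{B_r}g$, which equals $-1/z+O(\eta^2)$ on $\Sigma$. Therefore
$$\frac1{r_-}-\frac1{r_+}\le2\nu+C\eta^2,\qquad\text{and so}\qquad r_+-r_-=o(\eta).$$

Finally, the integral of $|z-w|^{-1}$ over a circle has only a logarithmic singularity in $z$. Minkowski's inequality gives
$$\|T(1_\Sigma D_\tau f)\|_{L^4(B_3)}\le C(r_+-r_-)=o(\eta).$$
By (\ref{diff}), $1_{\IC\setminus\Sigma}D_\tau f/\eta\to0$ locally uniformly in $\IC\setminus\{0\}$. Thus a subsequence of $\dot u_n$ converges in $L^4_{loc}(\IC\setminus\{0\})$ to a holomorphic function $\dot u=\sum_{k\ge1}b_kz^{-k}$. By (\ref{hardy}) all $b_k$ vanish. Hence $\sup_\tau\|D_\tau u\|_{L^4(\Gamma)}=o(\eta)$.

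All three terms in the definition of $\eta$ are therefore $o(\eta)$. This contradiction proves Claim \ref{claim} and Theorem \ref{thm-iso}. \qed

\section{Proofs of Theorems \ref{thm-norm} and \ref{thm-two} and Corollary \ref{cor-inf}}\label{sec-4}

\subsection*{Proof of Theorem \ref{thm-two}}
Let $p=2+\eps$, where $\eps=\eps_n\downarrow0$. By compactness, the norm of $\cT$ on $L^p(\ID)$ is attained. Let $F$ be any extremal, and put $u=\cT F$, $\phi=\phi_p$ and $\lambda=\lambda_p$. It suffices to show that $u$ is a multiple of $\phi$ for infinitely many $n$.

By (\ref{ode}) and the Arzel\`a--Ascoli theorem, $\lambda\to j^2$ and $\phi\to e_0$ in $C^1[0,1]$. Since $\phi$ decreases, (\ref{ode}) also gives
\begin{equation}\label{phibounds}
cr\le|\phi'(r)|\le C,\qquad c(1-r)\le\phi(r)\le1.
\end{equation}

\step{1}{The limit of the extremals is radial.}

Normalize by $\|F\|_2=1$. Along a subsequence, $F\to F_\infty$ weakly in $L^2$ and $u\to u_\infty=\cT F_\infty$ in $L^4$. Since $\|u\|_p\ge\lambda^{-1/p}\|F\|_p\ge\lambda^{-1/p}$, we have $\|u_\infty\|_2\ge1/j$. By Theorem B, $\|F_\infty\|_2=1$, the convergence of $F$ is strong, and $(u_\infty,F_\infty)$ has the form (\ref{L2ext}).

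Jensen's inequality, and Taylor's formula with the $L^4$ bound for $u$, give
$$\|F\|_p^p\ge\exp\left(\tfrac\eps2\Ent F\right),\qquad\|u\|_p^p\le j^{-p}\exp\left(\tfrac\eps2\Ent u+O(\eps^2)\right).$$
On the other hand, comparison with $e_0=\cT e_0'$ gives
$$\frac{\|u\|_p^p}{\|F\|_p^p}\ge j^{-p}\exp\left(\tfrac\eps2(K(0)-K(1))+O(\eps^2)\right).$$
We have $\Ent u\to\Ent u_\infty$, and $\liminf\Ent F\ge\Ent F_\infty$ by Fatou's lemma. With $a,b$ as in (\ref{L2ext}) and $\sigma=|b|^2/(|a|^2+|b|^2)$, it follows that
$$K(\sigma)-K(1-\sigma)=\Ent u_\infty-\Ent F_\infty\ge K(0)-K(1).$$
By Lemma \ref{lem-ent}, $\sigma=0$. After multiplying $u$ by a complex constant, we can therefore write
\begin{equation}\label{split}
u=\phi+\chi,\qquad F=\phi'+X,\qquad\int_\ID\phi^{p-1}\chi=0,\qquad\|\chi\|_4\to0,
\end{equation}
where $\chi=\cT X$.

\step{2}{A weighted spectral gap.}

Consider on $L^2(\ID)$ the operator $\cT_\eps=\phi^{\eps/2}\,\cT\,|\phi'|^{-\eps/2}$, which preserves each $\mathcal F_k$. By (\ref{phibounds}), in every $L^a(\ID)$ with $a<\infty$,
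$$\phi^{\eps/2}=1+\tfrac\eps2\log e_0+o(\eps),\qquad|\phi'|^{-\eps/2}=1-\tfrac\eps2\log|e_0'|+o(\eps).$$
Since $\cT$ is bounded from $L^{3/2}$ to $L^4$, we get, in operator norm,
$$\cT_\eps=\cT+\tfrac\eps2\left((\log e_0)\cT-\cT\log|e_0'|\right)+o(\eps).$$
By Theorem B and first-order perturbation of a simple eigenvalue, the largest eigenvalues of $\cT_\eps^*\cT_\eps$ on $\mathcal F_0$ and $\mathcal F_{-1}$ are
\begin{align*}
\mu_0&=j^{-2}\left(1+\frac\eps I\int_0^j\left(J_0^2\log J_0-J_1^2\log(jJ_1)\right)x\dd x+o(\eps)\right),\\
\mu_{-1}&=j^{-2}\left(1+\frac\eps I\int_0^j\left(J_1^2\log J_0-J_0^2\log(jJ_1)\right)x\dd x+o(\eps)\right).
\end{align*}
All other eigenvalues stay below $j^{-2}-c$. By (\ref{bessel}),
$$\int_0^j(J_1^2-J_0^2)\log(jJ_0J_1)\,x\dd x=\int_0^jx(J_0J_1)'\dd x=-\int_0^jJ_0J_1\dd x=-\frac12.$$
Thus $\mu_{-1}/\mu_0=1-\eps/(2I)+o(\eps)$.

Taking circular means and using (\ref{ode}) and Fubini's theorem, we have
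\begin{equation}\label{weak}
\int_\ID|\phi'|^\eps\phi'\,h=\lambda\int_\ID\phi^{p-1}\,\cT h,\qquad h\in L^{3/2}(\ID).
\end{equation}
This says that $|\phi'|^{\eps/2}\phi'\in\mathcal F_0$ is an eigenfunction of $\cT_\eps^*\cT_\eps$ with eigenvalue $1/\lambda$. As $1/\lambda\to j^{-2}$, this eigenvalue is $\mu_0$. Consequently
\begin{equation}\label{gap}
\lambda\|\cT_\eps h\|_2^2\le\left(1-\frac\eps{2I}+o(\eps)\right)\|h\|_2^2\qquad\text{if }h\perp|\phi'|^{\eps/2}\phi'.
\end{equation}

\step{3}{The perturbation vanishes.}

Suppose that $X\ne0$ for all large $n$. The convexity of $x^{p/2}$ gives
$$|F|^p\ge|\phi'|^p+p|\phi'|^\eps\phi'\re X+\tfrac p2|\phi'|^\eps|X|^2.$$
Put $\phi_y=\phi+y\chi$ for $0\le y\le1$. By Taylor's formula,
$$|u|^p=\phi^p+p\phi^{p-1}\re\chi+p\int_0^1(1-y)|\phi_y|^\eps\left(|\chi|^2+\eps\Big(\re\frac{\chi\overline{\phi_y}}{|\phi_y|}\Big)^2\right)\dd y.$$
The linear terms have integral zero, by (\ref{split}) and (\ref{weak}). Moreover $\int|F|^p\le\lambda\int|u|^p$ and $\int|\phi'|^p=\lambda\int\phi^p$. Let
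$$d=\big\||\phi'|^{\eps/2}X\big\|_2,\qquad h=d^{-1}|\phi'|^{\eps/2}X,\qquad\hat\chi=d^{-1}\chi.$$
Then $\|h\|_2=1$, $h\perp|\phi'|^{\eps/2}\phi'$, $\cT_\eps h=\phi^{\eps/2}\hat\chi$, and
\begin{equation}\label{second}
1\le\lambda\int_0^12(1-y)\int_\ID|\phi_y|^\eps\left(|\hat\chi|^2+\eps\Big(\re\frac{\hat\chi\overline{\phi_y}}{|\phi_y|}\Big)^2\right)\dA\dd y.
\end{equation}
Along a subsequence, $h\to h_\infty$ weakly in $L^2$ and $\hat\chi\to\chi_\infty=\cT h_\infty$ in $L^4$.

For $\eps\le1/8$ we have $|\phi_y|^\eps\le\phi^\eps+8\eps(|\chi|/\phi)^{1/8}$. By (\ref{phibounds}) and (\ref{split}), $(|\chi|/\phi)^{1/8}\to0$ in $L^2$. Also $\phi_y/|\phi_y|\to1$ and $|\phi_y|^\eps\to1$ in measure. Thus (\ref{second}) becomes
\begin{equation}\label{third}
1\le\lambda\|\cT_\eps h\|_2^2+\eps j^2\int_\ID(\re\chi_\infty)^2+o(\eps).
\end{equation}
Letting $\eps\to0$, we get $\|\cT h_\infty\|_2\ge1/j$, while $\|h_\infty\|_2\le1$. So $\chi_\infty$ has the form (\ref{L2ext}) and has norm $1/j$. By (\ref{split}) it is orthogonal to $e_0$. Hence it is a multiple of $e_1$, and $j^2\int_\ID(\re\chi_\infty)^2=1/2$. Now (\ref{gap}) and (\ref{third}) give
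$$0\le\frac\eps2\left(1-\frac1I\right)+o(\eps).$$
This is impossible, since $I<1$ by Lemma \ref{lem-ent}. \qed

\subsection*{Proof of Theorem \ref{thm-norm}}
Since $\|\fC\|_p=\|\fC\|_q$, we may assume that $p\ge2$. The case $p=2$ is Theorem B, and the case $2<p\le2+\eps_0$ is Theorem \ref{thm-two}. For large $p$, apply Theorem \ref{thm-iso} with $p_1=3$, $s=p$ and $\Omega=\ID$, and take $p_0=\max\{3,s_1\}$. \qed

\subsection*{Proof of Corollary \ref{cor-inf}}
For radial $U\in W_0^{1,p}(\ID)$, H\"older's inequality gives
$$|U(r)|\le\|\nabla U\|_p\left(\int_r^1(2x)^{1-q}\dd x\right)^{1/q}.$$
Hence $\limsup_{p\to\infty}S(p,s)\le\|1-r\|_s$. Since $\|\varphi\|_p\le\|\varphi\|_\infty$ on $\ID$, Theorem \ref{thm-iso} with $p_1=3$ shows that $\|\fC\|_{L^\infty\to L^s}\le2\|1-r\|_s$ for $s\ge s_1$. Equality holds because $\fC[e^{it}]=2(1-r)$. Finally, $\|1-r\|_s^s=2/((s+1)(s+2))$. \qed

\end{document}
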